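\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\claim}[2]{\begin{equation}\parbox{0.87\linewidth}{\em #2}\label{#1}\end{equation}}
\newcommand{\bd}{\partial}

\title{Homomorphisms of graphs on surfaces without short contractible odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every graph $H$ and every surface $\Sigma$, there exists $\ell$ such that $H$-colorability can be decided in polynomial time for graphs embedded in $\Sigma$ with no contractible odd closed walk of length less than $\ell$. Short non-contractible cycles, short even cycles and a bounded number of precolored vertices are all allowed. For $H=K_3$, this follows from the work of Dvo\v{r}\'ak, Kr\'al' and Thomas. The proof has two parts: $H$-critical graphs of large odd girth in $\Sigma$ have a bounded number of odd faces, and $H$-colorability of embedded graphs with a bounded number of odd faces can be decided in polynomial time.
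\end{abstract}

\section{Introduction}

A long line of research has extended Gr\"otzsch's theorem~\cite{grotzsch} to surfaces other than the sphere. Thomassen~\cite{thom} proved that each surface carries only finitely many $4$-critical graphs of girth five. This fails once short non-contractible cycles are permitted~\cite{tw}, and Dvo\v{r}\'ak and Lidick\'y~\cite{dl} described the infinite families that appear. Contractible $4$-cycles give further obstructions, such as the $4$-chromatic projective quadrangulations of Youngs~\cite{youngs}, whose odd girth can be arbitrarily large. The theory culminated in an algorithm.

\begin{theorem}[Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt7}]\label{thm-dkt}
For every surface $\Sigma$ and integer $k$, it can be decided in linear time whether a precoloring of at most $k$ vertices of a triangle-free graph embedded in $\Sigma$ extends to a $3$-coloring.
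\end{theorem}

The proof first shows that almost all faces of a critical graph have length four~\cite{dkt4}, and then treats quadrangulations by means of the winding number of a $3$-coloring~\cite{dkt6}. Both steps use special properties of the triangle. The second one was extended to homomorphisms to odd cycles, on orientable surfaces, by Bang, Dvo\v{r}\'ak, Heath and Lidick\'y~\cite{bdhl}.

An \emph{$H$-coloring} of a graph is a homomorphism to $H$. In general graphs, deciding whether one exists is NP-complete for every non-bipartite $H$~\cite{hn}. We show that the tractability expressed by Theorem~\ref{thm-dkt} is a feature of \emph{all} homomorphism problems.

\begin{theorem}\label{thm-main}
For every graph $H$, surface $\Sigma$ and integer $k$, there exist an integer $\ell$ and a polynomial-time algorithm for the following problem. Given a graph $G$ embedded in $\Sigma$ with no contractible odd closed walk of length less than $\ell$, and a precoloring of at most $k$ of its vertices, decide whether the precoloring extends to an $H$-coloring of $G$.
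\end{theorem}

The proof rests on two results of independent interest. A graph is \emph{$H$-critical} if it has no $H$-coloring, but all its proper subgraphs do.

\begin{theorem}\label{thm-crit}
For every connected non-bipartite graph $H$ and surface $\Sigma$, there exist $\ell$, $a$ and $C$ with the following property. If $G$ is an $H$-critical graph of odd girth at least $\ell$ embedded in $\Sigma$, then apart from faces of total length at most $C$, every face of $G$ is an open disk of even length at most $a$.
\end{theorem}

\begin{theorem}\label{thm-even}
For every graph $H$, surface $\Sigma$ and integer $k$, there exists a polynomial-time algorithm that, given a graph embedded in $\Sigma$ with at most $k$ facial walks of odd length and at most $k$ precolored vertices, decides whether the precoloring extends to an $H$-coloring.
\end{theorem}

Theorem~\ref{thm-even} has no girth assumption. It applies, for instance, to all bipartite graphs of bounded genus and to all maps with even faces. (The number of odd faces was recently studied as a parameter for independent sets in~\cite{fkm}.) Its main difficulty is that for a general $H$, a face of length $6$, $8$, \ldots\ relaxes the constraints only partially. There can be arbitrarily many such faces, and their effect depends on how they are arranged around the precolored vertices.

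The assumptions cannot be dropped unless $\mathrm{P}=\mathrm{NP}$. The constant $\ell$ has to depend on $H$, already for odd cycles $H$ and planar graphs~\cite{emop}. Extending a $3$-coloring is NP-complete for planar bipartite graphs when $k$ is unbounded~\cite{kra}, and for general bipartite graphs when $k=3$~\cite{ks}.

Let us also point out what we do not prove. Our $\ell$ depends on $\Sigma$ and $k$, and we do not know whether this is necessary. In particular, for $H=K_3$ we recover neither the value $\ell=5$ nor the linear running time. The algorithm also uses one constant obtained by a compactness argument, for which we have no explicit bound.

\section{Preliminaries}

Graphs may have parallel edges, but no loops. We fix $H$, and a \emph{coloring} always means an $H$-coloring. A connected graph maps to a single component of $H$, and thus we assume that $H$ is connected and has an edge. We fix an integer $D\ge 2$ such that any two vertices of $H$ are joined by a walk of every length at least $D$ (of the appropriate parity, if $H$ is bipartite).

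From now on, a \emph{surface} is compact and connected and may have boundary; the symbol $\Sigma$ is reserved for surfaces without boundary. The boundary components of a surface $\Pi$ are its \emph{cuffs}, $b(\Pi)$ is their number, $g(\Pi)$ is the Euler genus, and $\chi(\Pi)=2-g(\Pi)-b(\Pi)$. A \emph{collar} of a cuff is an annulus having this cuff as one of its boundaries. A cycle is \emph{separating} if it separates the surface obtained by capping the cuffs by disks. When $G$ is \emph{embedded} in $\Pi$, we require each cuff to be a cycle of $G$. We write $\bd\Pi$ for the union of these cycles and $|\Pi|$ for their total length.

Let $K\supseteq\bd\Pi$ be a subgraph of $G$ without isolated vertices, and let $F$ be a face of $K$. Cutting along $K$ turns $F$ into a surface, also denoted by $F$, whose cuffs correspond to the boundary walks of the face. Thus $|F|$ is the length of the face. Let $G_F$ be the graph embedded in this surface. It has a homomorphism to $G$, so its odd girth is at least that of $G$.

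We use the following two results.

\begin{theorem}[Klostermeyer and Zhang~\cite{kz}]\label{thm-kz}
For every odd cycle $C$, all planar graphs of sufficiently large odd girth have a homomorphism to $C$.
\end{theorem}

For a graph $U$ drawn in a surface, a curve is \emph{normal} if it meets $U$ only in vertices. Its \emph{length} is the number of these vertices.

\begin{theorem}[Robertson and Seymour~\cite{rs7}]\label{thm-rs}
For every surface $\Pi$ with at least three cuffs and every integer $n$, there exists $\theta$ with the following property. Let $U$ be a graph drawn in $\Pi$ that meets the boundary only in a set $T$ of at most $n$ vertices. Suppose that
\begin{itemize}
\item every normal simple closed curve homotopic to a cuff $C$ has length at least $|T\cap C|$,
\item every other non-contractible normal simple closed curve has length at least $\theta$, and
\item every normal simple arc with ends in the boundary that does not cut off a disk has length at least $\theta$.
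\end{itemize}
Then for every system of pairwise disjoint simple arcs with ends in $T$ and otherwise disjoint from the boundary, some homeomorphism of $\Pi$ fixing the boundary pointwise maps the arcs onto paths of $U$.
\end{theorem}

Section~\ref{sec-crit} contains the proof of Theorem~\ref{thm-crit}. In Section~\ref{sec-gen} we show how to transfer a coloring from one map with even faces to another one that has no short essential cycles. We use this in Section~\ref{sec-even} to prove Theorem~\ref{thm-even}. The two theorems are combined in Section~\ref{sec-main}.

\section{Properties of the critical graphs}\label{sec-crit}

In this section, $H$ is not bipartite. Let $G$ be embedded in $\Pi$, and let $S$ be $\bd\Pi$, possibly with one more vertex added. We say that $G$ is \emph{$S$-critical} if it has no isolated vertices and for every edge $e$ not in $S$, some coloring of $S$ extends to $G-e$ but not to $G$. For $S=\bd\Pi$ we just say \emph{critical}. If a coloring of $\bd\Pi$ does not extend to $G$, then a minimal subgraph containing $\bd\Pi$ to which it does not extend is critical. The next lemma is standard, see~\cite{dl}.

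\begin{lemma}\label{lem-sub}
If $G$ is $S$-critical and $K\supseteq S$ is a subgraph without isolated vertices, then $G_F$ is critical for every face $F$ of $K$.
\end{lemma}
\begin{proof}
For an edge $e$ drawn in $F$, take a coloring of $G-e$ whose restriction to $S$ does not extend to $G$. The coloring that it induces on $\bd F$ extends to $G_F-e$, but not to $G_F$.
\end{proof}

\begin{lemma}\label{lem-ball}
Let $G$ have odd girth at least $\ell>2D+1$, and let $G^*$ be obtained by contracting the ball of radius $D$ around a vertex $y$ to a vertex $y^*$ and deleting the loops. Then $G^*$ has odd girth at least $\ell-2D$. For every coloring of $G^*$, there is a coloring of $G$ that agrees with it outside of the ball and gives $y$ any prescribed color.
\end{lemma}
\begin{proof}
A cycle through $y^*$ gives a closed walk in $G$ that is longer by $2D$. To color $G$, take a walk of length $D$ in $H$ from the prescribed color to the color of $y^*$, and use its $i$-th vertex on all vertices at distance $i$ from $y$. These vertices form an independent set.
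\end{proof}

By Theorem~\ref{thm-kz} and Lemma~\ref{lem-ball}, there exists $\ell_0$ such that in a planar graph of odd girth at least $\ell_0$, every coloring of one vertex extends. All graphs in the rest of this section have odd girth at least $\ell_0$. Hence,
\claim{cl-pend}{in a critical graph, no planar subgraph with at least one edge and with no edge in $\bd\Pi$ meets the rest of the graph in at most one vertex.}

The \emph{complexity} of $\Pi$ is $\kappa(\Pi)=3g(\Pi)+b(\Pi)$. The only surface of complexity $1$ is the disk. By (\ref{cl-pend}), we may ignore the sphere. A graph embedded in $\Pi$ is \emph{anchored} if it has at most $\kappa(\Pi)$ components and each of them contains a cuff or a non-separating cycle. It is \emph{peripheral} if it is contained in disjoint collars of the cuffs.

\begin{lemma}\label{lem-top}
Let $K$ be embedded in $\Pi$, and let $\kappa=\kappa(\Pi)$.
\begin{itemize}
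\item[(a)] Suppose that $K$ is anchored. If $K$ is peripheral, then one face of $K$ is homeomorphic to $\Pi$ and the others are disks. Otherwise, all faces have complexity less than $\kappa$, and at most $2\kappa$ of them are not disks.
\item[(b)] If $K$ is critical, then it is anchored, and each face has at most $\kappa$ corners at each vertex. If $K$ is critical and peripheral, then each face has at most one corner at each vertex.
\end{itemize}
\end{lemma}
\begin{proof}
Let $g=g(\Pi)$ and $b=b(\Pi)$.

(a) Consider a face $F$. A component of $\Pi-F$ attached to $F$ along $r\ge2$ boundary walks contributes at least $2(r-1)$ to $g-g(F)$. A component attached along one walk contains a cuff or contributes at least $1$. Hence $\kappa(F)\le\kappa$, with equality only if the components lie in collars. The description of the peripheral case is clear. At most $g$ faces have positive genus, and at most $\kappa+g/2$ faces have more than one boundary walk.

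(b) By (\ref{cl-pend}), each component of $K$ contains a cuff or is non-planar, so $K$ is anchored. Suppose that a face has $r\ge 2$ corners at $v$. Split $v$ into $r$ vertices along these corners, and let $s$ be the number of components containing them. The closed curves passing only through $v$ and the face have intersection pairing of rank at least $r-s$ with the cycles of $K$, modulo two. Thus $r-s\le g$, and at most $g$ components contain several copies of $v$. By (\ref{cl-pend}), at most $b+g$ components contain exactly one copy. Therefore $r\le b+3g$. If $K$ is peripheral, then $v$ is a cut-vertex of a planar component with one cuff, contrary to (\ref{cl-pend}).
\end{proof}

As in~\cite{dkt4}, we assign weights to faces. Given an integer $a$ and a function $c$ with $c(1)=0$ and $c(j)\ge1$ for $j\ge 2$, let
$$w(F)=(|F|-a\chi(F))^+ +c(\kappa(F)),\qquad w^-(F)=(|F|-2-a\chi(F))^+ +c(\kappa(F)),$$
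where $x^+=\max(x,0)$. For an embedded graph $K$, let $W(K)=\sum_F w(F)$ and $E_a(K)=\sum_F(|F|-a)^+$, with both sums over the faces of $K$. Note that $E_a(K)\le W(K)$.

\begin{theorem}\label{thm-weight}
For every $\kappa\ge 1$, there exist $a$, $c$ and an odd integer $\ell>a$ such that the following holds. If $\kappa(\Pi)\le\kappa$ and $G\neq\bd\Pi$ is a critical graph of odd girth at least $\ell$ embedded in $\Pi$, then $W(G)\le w^-(\Pi)$.
\end{theorem}

For the induction, we need a weaker bound that allows one more precolored vertex.

\begin{lemma}\label{lem-pin}
Suppose that Theorem~\ref{thm-weight} holds for $\kappa$. Then there exist $a'$, $\ell'$ and $C'$ such that if $\kappa(\Pi)\le\kappa$, then every $(\bd\Pi\cup\{y\})$-critical graph $G$ of odd girth at least $\ell'$ satisfies $E_{a'}(G)\le|\Pi|+C'$.
\end{lemma}
\begin{proof}
Let $a'=a+2D\kappa$ and $\ell'=\max(\ell,\ell_0)+2D$. If $y$ is at distance at most $D$ from $\bd\Pi$, then it suffices to cut along a shortest path from $y$ to $\bd\Pi$ and apply Lemma~\ref{lem-sub} and Theorem~\ref{thm-weight}.

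Otherwise, let $e$ be an edge at $y$, and let $\psi$ be a coloring of $\bd\Pi\cup\{y\}$ that extends to $G-e$ but not to $G$. By Lemma~\ref{lem-ball}, the restriction of $\psi$ to $\bd\Pi$ does not extend to some critical subgraph $G'$ of $G^*$. We have $y^*\in V(G')$, as otherwise $G'\subseteq G-e$.

Let $K\subseteq G$ be obtained from $G'$ by replacing $y^*$ with a tree formed by shortest paths from $y$ to the ends of the edges at $y^*$. Each face $F$ of $K$ is homeomorphic to the corresponding face $F'$ of $G'$, and $|F|\le|F'|+2D\kappa$ by Lemma~\ref{lem-top}(b). The graph $G_F$ is critical. If $F$ is a disk, then $E_a(G_F)\le(|F|-a)^+$, and consequently
$$E_{a'}(G_F)\le(|F|-a')^+\le w(F').$$
For each of the at most $2\kappa$ other faces, $E_{a'}(G_F)\le w(F)\le w(F')+2D\kappa$. Hence $E_{a'}(G)\le W(G')+4D\kappa^2\le w(\Pi)+4D\kappa^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-weight}]
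Let $a'$, $\ell'$ and $C'$ be given by Lemma~\ref{lem-pin} for $\kappa-1$ (or let them be zero, if $\kappa=1$). Let $a=\max(a',6D+6)$, and choose an odd $\ell>\max(a,\ell',\ell_0)$. Let $C_1=2\ell+2C'+a+8$, and for $j\ge 2$ let
$$c(j)=2j\,c(j-1)+C_1+2a\kappa^2+a+6.$$
Let $K$ be an anchored graph in $\Pi$. By Lemma~\ref{lem-top}(a), the sum of $c(\kappa(F))$ over its faces is at most $c(\kappa(\Pi))$. Furthermore,
\claim{cl-gain}{if $K$ is not peripheral and $E_a(K)\le|\Pi|+C_1$, then $W(K)\le w^-(\Pi)-4$.}

Let $G$ be a counterexample with the fewest vertices and edges outside of $\bd\Pi$. Suppose that $K\neq\bd\Pi$ is an anchored subgraph of $G$. By Lemma~\ref{lem-sub} and the minimality of $G$,
\claim{cl-ind}{$W(G)\le W(K)$, and in this bound, $w(F)$ can be replaced by $w^-(F)$ for each face $F$ of $K$ that is not a face of $G$.}
In particular, (\ref{cl-gain}) applied to the union of $\bd\Pi$ and a cycle shows that
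\claim{cl-sep}{every cycle of length at most $\ell$ in $G$ is separating.}

\claim{cl-chord}{No path $Q$ of length $q\in\{1,2\}$ meets $\bd\Pi$ exactly in its two ends.}
\begin{proof}
Let $K=\bd\Pi\cup Q$. Its faces have total length $|\Pi|+2q$ and total Euler characteristic $\chi(\Pi)+1$. If none of them is a disk of length less than $a$, or if all of them are, then $W(K)\le w^-(\Pi)$. Hence one face $\Delta$ is a disk of even length $d<a$, and the other face $F$ is homeomorphic to $\Pi$ and has length $|\Pi|+2q-d$. We have $d\ge 4$, since $Q$ is not parallel to an edge. By (\ref{cl-ind}), it follows that $q=2$, $d=4$ and $F$ is a face of $G$. As $W(G_\Delta)=0$, all faces of $G_\Delta$ are disks of length less than $\ell$, and $G_\Delta$ is bipartite. Thus it retracts to the path of length two that it shares with $\bd\Pi$, and every coloring of $\bd\Pi$ extends to $G$. This is a contradiction.
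\end{proof}
The same computation with $q=1$ shows that drawing a new edge across a face does not increase $W$. The next claim is a version of the folding lemma~\cite{kz,zhang}.

\claim{cl-fold}{If $f$ is a disk face of length at most $a$, then its boundary contains a subwalk $uvu'$ with $\deg(v)\ge3$ that lies in no cycle of length $\ell$.}
\begin{proof}
Suppose not. Regard the caps of the cuffs as faces. For a set $X$ of faces, let $\delta(X)$ be the set of edges with exactly one side in $X$. This set forms an Eulerian subgraph, so if its size is odd, then it is at least $\ell$. The boundary of $f$ contains a vertex of degree at least three, since otherwise $G=\bd\Pi$ or (\ref{cl-pend}) fails. By (\ref{cl-sep}), there is a set $X$ such that $f\notin X$, $|\delta(X)|=\ell$ and $\delta(X)$ contains an edge of $f$. Choose $X$ maximal.

If $\delta(X)$ contained all edges of $f$, then $\delta(X\cup\{f\})$ would have odd size $\ell-|f|$. Hence $f$ has a subwalk $uvu'$ with $uv\in\delta(X)$ and $vu'\notin\delta(X)$, and necessarily $\deg(v)\ge 3$. This subwalk lies in a cycle $\delta(Y)$ of length $\ell$, where $f\notin Y$. The edge $uv$ has one side in $X\cap Y$ and the other one outside of $X\cup Y$, and thus
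$$|\delta(X\setminus Y)|+|\delta(Y\setminus X)|\le 2\ell-2.$$
The two terms have the same parity, so they are even. Then $|\delta(X\cap Y)|$ and $|\delta(X\cup Y)|$ are odd and their sum is at most $2\ell$. Therefore $X\cup Y$ contradicts the choice of $X$.
\end{proof}

\claim{cl-long}{No face of $G$ is a disk of length at most $a$.}
\begin{proof}
Suppose that $f$ is such a face, and let $uvu'$ be as in (\ref{cl-fold}). We have $u\ne u'$ by criticality, and at most one of $u$ and $u'$ is in $\bd\Pi$ by (\ref{cl-chord}). Identify $u$ with $u'$ across $f$ to a vertex $z$, and merge $uv$ and $u'v$ to an edge $zv$. The odd girth remains at least $\ell$. Some coloring of $\bd\Pi$ does not extend to the resulting graph, which thus has a critical subgraph $G'\neq\bd\Pi$. By minimality, $W(G')\le w^-(\Pi)$. By (\ref{cl-ind}), $G'$ is not a subgraph of $G$. Hence $G'$ has edges at $z$, other than $zv$, coming both from $u$ and from $u'$.

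Add the edge $zv$ to $G'$ if it is missing, and undo the identification. This gives an anchored subgraph $K$ of $G$ containing $uvu'$. Undoing the identification only affects the face $F_0$ of $K$ that contains $f$, whose length grows by two. This does not increase the bound of (\ref{cl-ind}), since either $F_0=f$ and $w(F_0)=0$, or $F_0$ is not a face of $G$. If $v\in V(G')$, then adding $zv$ did not increase the weight, and we get $W(G)\le W(G')$. If $v\notin V(G')$, then adding $zv$ increased the length of a face $F_1$ by two. Since $\deg(v)\ge 3$, $F_1$ is not a face of $G$, and again $W(G)\le W(G')$, unless $F_1=F_0$.

It remains to consider the case that $F_1=F_0$, in which $W(G)\le W(G')+4$. Here a face of $G'$ has two corners at $z$. By Lemma~\ref{lem-top}(b), $G'$ is not peripheral. Let $\gamma$ be a simple closed curve through this face and these two corners. Cut along $\gamma$ and cap the new holes, splitting $z$ into two vertices.

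If $\gamma$ is separating, then by (\ref{cl-pend}) both parts have complexity less than $\kappa(\Pi)$. Each part is critical with respect to its cuffs and its copy of $z$. If $\gamma$ is non-separating, then we attach a new cuff of length four at each copy of $z$ that is not on a cuff. This gives a critical graph in a surface of complexity less than $\kappa(\Pi)$. In both cases, Lemma~\ref{lem-pin} implies that $E_a(G')\le|\Pi|+2C'+a+8$. By (\ref{cl-gain}), $W(G)\le W(G')+4\le w^-(\Pi)$, which is a contradiction.
\end{proof}

Let $m$ and $n$ be the numbers of edges and vertices outside of $\bd\Pi$. By criticality, these vertices have degree at least two. Suppress those of degree two, and let $s\ge 1$ be the number of resulting edges outside of $\bd\Pi$. Each of them comes from fewer than $D$ edges of $G$, so $m\le Ds$. Also $m-n\ge s/3$. By (\ref{cl-long}) and Euler's formula,
\begin{align*}
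W(G)&\le|\Pi|+2m-a(\chi(\Pi)+m-n)+c(\kappa(\Pi))\\
&\le|\Pi|-a\chi(\Pi)-(a-6D)(m-n)+c(\kappa(\Pi))\le w^-(\Pi).
\end{align*}
This contradiction finishes the proof.
\end{proof}

A face $F$ other than a disk of length at most $a$ satisfies $w(F)\ge 1$ and $|F|\le w(F)+a$. This gives the following corollary, which contains Theorem~\ref{thm-crit}.

\begin{corollary}\label{cor-crit}
In the situation of Theorem~\ref{thm-weight}, the faces of $G$ other than disks of even length at most $a$ have total length at most $(a+1)w(\Pi)$.
\end{corollary}

\section{Graphs without short essential cycles}\label{sec-gen}

From now on, $H$ may be bipartite. An \emph{even map} is an embedded graph whose faces are disks of even length. In an even map, the parity of the length of a walk depends only on its homotopy class. Two even maps in $\Pi$ with the same boundary have the \emph{same parity} if homotopic walks between boundary vertices have the same length modulo two in both. For a fixed boundary, there are only finitely many parities.

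An even map is \emph{$\theta$-generic} if
\begin{itemize}
\item[(G1)] every closed walk of length at most $\theta$ is contractible or homotopic to a power of a cuff, and
\item[(G2)] no closed walk homotopic to a cuff is shorter than this cuff.
\end{itemize}

\begin{lemma}\label{lem-gen}
Let $\Pi$ be a surface with at least one cuff, and let $G_0$ be an even map in $\Pi$ whose faces have length at most $L$, where $L\ge 4$. Let $\varphi$ be a coloring of $G_0$. There exist $M\ge2$ and $\theta$ with the following property.

Let $G$ be an even map in $\Pi$ with the same boundary and parity as $G_0$. Let $f_0,\ldots,f_M$ be faces of $G$ bounded by cycles disjoint from each other and from $\bd\Pi$, with $|f_0|\le L$ and $|f_1|=\dots=|f_M|=L$. If $G$ is $\theta$-generic in $\Pi-(f_0\cup\dots\cup f_M)$, then $G$ has a coloring that agrees with $\varphi$ on $\bd\Pi$ and uses only two colors on $f_0$.
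\end{lemma}
\begin{proof}
We first construct a drawing $Z_0$. Push $G_0$ slightly into the interior of $\Pi$, creating an annular face at each cuff. In each disk face, join a new vertex to the midpoints of the edges of the facial walk. In each annular face, join the midpoint of each edge of the cuff to the midpoint of its pushed copy. Finally, expand each vertex of $G_0$ to a tree, so that all its vertices have degree at most three. The drawing $Z_0$ has maximum degree at most $L$. Its regions correspond to the corners of the faces of $G_0$, including the annular ones.

A drawing is \emph{transversal} if it avoids $V(G)$ and meets each edge of $G$ at most once.
\claim{cl-draw}{Some homeomorphism of $\Pi$ that fixes the boundary and preserves the parity of $G_0$ maps $Z_0$ to a transversal drawing disjoint from the closure of $f_0$.}
\begin{proof}
For each parity $\omega$ that is an image of the parity of $G_0$ under a homeomorphism fixing the boundary, choose one such homeomorphism $h_\omega$. Superimpose the drawings $h_\omega(Z_0)$ in general position, merging the edges that lead to the same boundary point one by one just before they reach it. The resulting graph $Z$ has maximum degree at most $L$. Let $M$ be the number of its interior vertices.

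Remove from $\Pi$ small disks around these vertices, and one more disk disjoint from $Z$. The edges of $Z$ become disjoint arcs. Identify the surface with $\Pi'=\Pi-(f_0\cup\dots\cup f_M)$ so that $\bd\Pi$ is fixed, the last disk corresponds to $f_0$, and the arcs end in midpoints of distinct edges.

Let $U$ be the following graph in $\Pi'$. It has a vertex in the middle of each edge of $G$. In each face of length $n$, it has $n$ concentric cycles, all of them met by $n$ disjoint spokes starting in these midpoints. A normal curve of length $s$ can be pushed, within the faces that it visits, onto a walk of length at most $s$ in $G$. Hence (G2) gives the first assumption of Theorem~\ref{thm-rs}, and for large $\theta$, (G1) gives the second one. It also gives the third one: for a short arc that does not cut off a disk, the commutator of the cuffs at its ends, joined along the arc, would violate (G1).

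We obtain a homeomorphism $h$ of $\Pi$ fixing the boundary such that $h(Z)$ is transversal and avoids the closure of $f_0$. If $\omega$ is the preimage under $h$ of the parity of $G$, then $h\circ h_\omega$ is as required.
\end{proof}

Thus we may assume that $Z_0$ itself is such a drawing. Orient each facial walk of $G_0$ arbitrarily. A vertex $x$ of $G$ lies in a corner at some vertex $u(x)$ of $G_0$. Let $u^+(x)$ be the next vertex on the facial walk of this corner. The map $u$ sends each edge of $G$ to an edge or a vertex, and each walk between boundary vertices to a homotopic walk in $G_0$. Call $x$ \emph{in phase} if a walk from $\bd\Pi$ to $x$ and its image have the same length modulo two. This does not depend on the walk, since $G$ and $G_0$ have the same parity. Color $x$ by $\varphi(u(x))$ if it is in phase, and by $\varphi(u^+(x))$ otherwise.

Consider an edge $xy$ of $G$. If it is sent to a vertex $u$, then exactly one of its ends is in phase. That end gets the color of $u$, and the other one gets the color of a neighbor of $u$. Otherwise, $x$ and $y$ lie in consecutive corners of one face, and both or neither of them are in phase. Then they get the colors of two consecutive vertices of this face. Hence we have a coloring of $G$. The boundary vertices are in phase and keep their colors, and all vertices of $f_0$ lie in the same corner.
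\end{proof}

\section{Graphs with few odd faces}\label{sec-even}

Fix $\Sigma$ and $k$, and let $L_0=2D+3$. An \emph{instance} is a graph embedded in $\Sigma$ with at most $k$ precolored vertices and at most $k$ odd faces, such that each face is a disk of length between $3$ and $L_0$. An open disk is \emph{plain} if it contains no odd face and no precolored vertex. An instance $G$ is \emph{clean} if no plain disk $\Delta$ that is a face of a subgraph of $G$ contains a face $f$ of $G$ with $|f|>|\Delta|$.

\begin{lemma}\label{lem-clean}
If $G$ is not clean, and $\Delta$ and $f$ witness this with $b=|\Delta|$ minimum, then every coloring of $\bd\Delta$ extends to $G_\Delta$.
\end{lemma}
\begin{proof}
Every cycle of $G_\Delta$ around $f$ has length at least $b$, and so a closed walk winding $r$ times around $f$ has length at least $rb$. In the universal cover of $\Delta-f$, the cycle $\bd\Delta$ therefore lifts to a geodesic path $\ldots u_{-1}u_0u_1\ldots$. Let $h(x)=\min_i(i+\mathrm{dist}(u_i,x))$. Then $h(u_i)=i$, and the deck transformation increases $h$ by $b$. Since the graph is bipartite, the values of $h$ on adjacent vertices differ by exactly one. Thus $h$ modulo $b$ is a retraction of $G_\Delta$ to $\bd\Delta$.
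\end{proof}

We use the irrelevant vertex method of Robertson and Seymour~\cite{rs13}, except that we identify two vertices instead of deleting one. A wall in $G$ is \emph{uniform} if its perimeter bounds a plain disk containing the rest of the wall, and each brick contains a face whose length is maximum among the faces in this disk.

\begin{lemma}\label{lem-irr}
There exists $w$ such that the following holds. Let $G$ be a clean instance with a uniform wall of order at least $w$, and let $f$ be a face in a central brick. If the precoloring extends to $G$, then it has an extension that uses only two colors on $f$.
\end{lemma}
\begin{proof}
Suppose that there is a sequence of counterexamples $G_j$, with walls whose order tends to infinity and with colorings $\varphi_j$ extending the precolorings. We usually omit the index. A quantity is \emph{bounded} if it is bounded along the sequence. We pass to subsequences freely, and our statements hold for all sufficiently large $j$. The plan is to make a later graph of the sequence imitate the coloring of the first one.

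A ball of bounded radius meets only boundedly many of any system of concentric cycles of the wall. Hence, if a subgraph is contained in boundedly many such balls, then one of its faces contains all but a vanishing fraction of the bricks. We call it the \emph{main face}.

A \emph{view} consists of a constant $t\ge L_0$ and a set $X$ of boundedly many vertices. The set $X$ must contain the precolored vertices, a vertex of each odd face and a vertex of the perimeter of the wall. The \emph{level} of a vertex is its distance from $X$. Let $B$ be the subgraph induced by the vertices of level at most $t$, and let $\Pi$ be its main face. Then $G_\Pi$ is an even map. Let $L$ be the maximum length of its faces. Choose a subsequence and a view so that the triple $(L,g(\Pi),b(\Pi))$ is constant and lexicographically minimum.

Since the wall is uniform, its faces have length at most $L$. No component of $B$ lies deep in the wall, since removing its centers from $X$ would decrease $b(\Pi)$ while preserving $L$ and $g(\Pi)$. In particular, $f$ lies in $\Pi$, and unboundedly many cycles of the wall separate it from $\bd\Pi$.

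For a connected subgraph $K$ of $G_\Pi$, delete the main face of $K\cup\bd\Pi$ from $\Pi$. The \emph{shadow} of $K$ is the component of the rest that contains $K$.
\claim{cl-shadow}{If $K$ has bounded size, then its shadow has a neighborhood that is a disk or a collar of one cuff. If the shadow contains a cuff, then it is disjoint from the closure of $f$.}
\begin{proof}
Let $\Pi'$ be the main face of $K\cup\bd\Pi$. Add a vertex of $K$ to $X$ and increase $t$ so that the new graph $B$ contains $K$. The main face of the new view is obtained from $\Pi'$ by cutting along arcs, which does not increase the pair $(g,b)$ lexicographically. By minimality, $g(\Pi')=g(\Pi)$ and $b(\Pi')\ge b(\Pi)$. Hence the shadow has genus zero, is attached to $\Pi'$ along one walk, and contains at most one cuff. If it contains a cuff, then $K$ is far from the center of the wall, and $f$ lies in $\Pi'$ together with its boundary.
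\end{proof}

Call a cuff \emph{narrow} if some cycle of bounded length is homotopic to it within the shadow of this cycle, and \emph{wide} otherwise. For each narrow cuff, fix a shortest such cycle, its \emph{rim}.

Most of the work concerns the wide cuffs. The vertices of level $t$ on the cuffs are called \emph{positions}. All other vertices of the cuffs have degree two in $G_\Pi$. Hence the positions divide the cuffs into paths of length at most $L_0$, called \emph{gaps}, each of which lies on one face of $G_\Pi$.

Fix a forest $T$ of shortest paths from $X$ to the positions, with $X\subseteq V(T)$, and let $P_x$ be its path from $X$ to the position $x$. Draw an arc in $\Pi$ alongside each gap, joining its ends. Let $J$ be the graph in $\Sigma$ formed by $T$ and these arcs. Each arc has the main face of $J$ on exactly one side. A gap is \emph{ordinary} if the face of $J$ on the other side of its arc is an open disk, is incident with no other arc, and contains no odd face. The part of $G$ in the closure of this disk is the \emph{sector} of the gap.

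\claim{cl-ord}{All but boundedly many gaps are ordinary. In a sector, the levels of adjacent vertices differ by exactly one. In particular, ordinary gaps have even length.}
\begin{proof}
Let $e$ be the number of the other gaps. Apart from the sectors, $J$ has at most $1+k+e/2$ disk faces. Contracting the components of $T$ and applying Euler's formula gives $|X|-e+1+k+e/2\ge\chi(\Sigma)$, so $e$ is bounded. A sector is bipartite, and a shortest path from any of its vertices to $X$ reaches $T$ before it leaves the sector. Hence the bipartition is given by the parity of the levels.
\end{proof}

An \emph{interval} is a sequence of consecutive gaps of a wide cuff, considered in the universal cover of $\Pi-f$. Let $\mu(I)$ be the distance between the ends of an interval $I$ in this cover. An interval with bounded $\mu$ does not go all the way around its cuff, as otherwise a shortest path between its ends would meet its translate and the cuff would be narrow. If two intervals overlap and neither contains the other, then the corresponding shortest paths intersect. Therefore,
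\begin{equation}\label{eq-sub}
\mu(I)+\mu(I')\ge\max\bigl\{\mu(I\cap I')+\mu(I\cup I'),\ \mu(I\setminus I')+\mu(I'\setminus I)\bigr\}.
\end{equation}

An interval is \emph{short} if it is contained in an interval with bounded $\mu$. Among the intervals containing a short interval $I$, take those with minimum $\mu$, and let the \emph{hull} $\hat I$ be the inclusion-wise minimal one; it is unique by (\ref{eq-sub}).
\claim{cl-hull}{Let $p$ be a gap, and let $I$ be a gap or a short interval disjoint from $\hat p$. Then $\hat p$ and $\hat I$ are disjoint or one contains the other.}
\begin{proof}
Suppose not. If $p\in\hat I$, then $\mu(\hat p\cap\hat I)>\mu(\hat p)$ and $\mu(\hat p\cup\hat I)\ge\mu(\hat I)$. The case that $I$ is a gap of $\hat p$ is symmetric. Otherwise, $\mu(\hat p\setminus\hat I)>\mu(\hat p)$ and $\mu(\hat I\setminus\hat p)>\mu(\hat I)$. Each case contradicts (\ref{eq-sub}).
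\end{proof}

Thus the maximal hulls of gaps, which we call \emph{blocks}, partition the wide cuffs. They satisfy $\mu\le L_0$, and the hull of a short union of blocks is again a union of blocks. For each hull $I$, fix a path of length $\mu(I)$ between its ends, the \emph{mouth} of $I$. The mouth does not meet the cuff outside of $I$, as otherwise a larger interval would have smaller $\mu$. The part of $G_\Pi$ between $I$ and its mouth is the \emph{pocket} of $I$.

A block is \emph{regular} if all its gaps are ordinary. Consider a regular block with ends $x$ and $y$, and the union of its pocket, its sectors and the paths $P_z$ of its positions $z$. Each coloring of this graph gives a triple of sequences of colors, read along $P_x$, $P_y$ and the mouth. The set of all these triples is the \emph{type} of the block. There are only finitely many types.

Two blocks are \emph{$m$-close} if some interval with $\mu\le m$ contains both. An interval formed by regular blocks is \emph{rich} if for every fixed $m$ and every fixed sequence of types that appear in it, it contains blocks of these types, in this order, no two of which are $m$-close. The next argument is modeled on the theory of subwords~\cite{higman}.

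\claim{cl-rich}{Each wide cuff can be partitioned into boundedly many rich intervals and hulls with bounded $\mu$, with at least one of each kind and no two of the hulls consecutive.}
\begin{proof}
We first show that every interval formed by regular blocks splits into boundedly many rich and short intervals. We use induction on the number of types that appear in it. Suppose that it is not rich, as witnessed by $m$ and types $\tau_1,\ldots,\tau_r$. Take the first block of type $\tau_1$, then the first later block of type $\tau_2$ that is not $m$-close to it, and so on, until this fails. Each chosen block forms a short interval together with the later blocks $m$-close to it. Each of the at most $r$ remaining intervals misses a type, and the induction applies.

Delete from the cuff all irregular blocks and one more block, and split the remaining intervals in this way. By (\ref{cl-ord}), the cuff is now divided into boundedly many rich and short intervals. Merge consecutive short intervals; the results are short by (\ref{eq-sub}) and the triangle inequality. Since the cuff is wide, some rich interval is present. Finally, replace each short interval by its hull. The blocks in a hull are pairwise $m$-close for a fixed $m$. Hence this only trims the ends of the rich intervals, and they remain rich.
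\end{proof}

We call the hulls of this partition \emph{fixed}. Orient each cuff, and choose a base point on each rim and at the start of one fixed interval of each wide cuff. Delete the collars cut off by the rims. We may assume that the following data do not depend on $j$:
\begin{itemize}
\item the homeomorphism type of the surface together with the orientations, the base points and the parities of walks between base points,
\item the sequence of fixed and rich intervals on each wide cuff, and the set of types in each rich interval, and
\item the sequences of colors that $\varphi_j$ gives to the rims, to the mouths of the fixed intervals, and to the paths $P_x$ for the ends $x$ of the rich intervals.
\end{itemize}

Consider the first member $G_1$ of the sequence and its map $G_\Pi$, with the collars deleted. To the outside of each fixed interval and of each block of a rich interval, glue a copy of its pocket. We obtain an even map $G_0$ with faces of length at most $L$, colored according to $\varphi_1$. Its cuffs are the rims and the concatenations of the mouths. Let $N$ be their total length. Let $M$ and $\theta$ be given by Lemma~\ref{lem-gen} for $G_0$, and let $m=\theta+2N+2L_0$.

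Now let $G=G_j$ with $j$ large. In each rich interval, choose pairwise not $m$-close blocks whose types are those of the blocks of the corresponding interval of $G_1$, in order, with one extra block before them and one after them. Discard the two extra blocks. Call the remaining chosen blocks and the fixed intervals \emph{active}, and the intervals between them \emph{idle}. Because of the extra blocks,
\claim{cl-far}{no interval with $\mu\le m$ contains two active intervals.}

We recolor the sectors of each rich interval as follows. In $G_1$, let $q_0,\ldots,q_r$ be the sequences of colors on the paths $P_x$ for the ends $x$ of the blocks of this interval. As the types agree, we can color the sectors, paths and pocket of the $i$-th active block so that its two extreme paths get $q_{i-1}$ and $q_i$, and its mouth is colored as in $G_1$. In the idle blocks that follow it (or precede the first one, for $i=0$), color each vertex of level $s$ in the sectors and paths by the $s$-th term of $q_i$. For $s>t$, we extend $q_i$ by alternating its last two terms. This is a coloring by (\ref{cl-ord}).

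These colorings fit together. Indeed, the positions of a rich interval are consecutive in the walk around a component of $T$, and the positions $x$ with $v\in P_x$ are cyclically consecutive in this walk for each $v$. So a vertex $v$ of one of the paths either appears only on the paths of consecutive positions strictly inside the interval, or each run of paths containing $v$ reaches an end of the interval. At the ends, $q_0$ and $q_r$ agree with $\varphi_j$. Hence we can keep $\varphi_j$ on the rest of $G$ outside of $\Pi$, on the pockets of the fixed intervals, and on the collars cut off by the rims. In particular, the precoloring is respected.

Let $G^\sharp$ be obtained from $G_\Pi$ by deleting these collars and the pockets of the active intervals (keeping the rims and mouths), and contracting each idle interval to a vertex. No loops arise, since $B$ is induced. All positions of an idle interval have the same color, and its other vertices have no neighbors inside $\Pi$. Thus it suffices to extend the coloring of the boundary of $G^\sharp$. By (\ref{cl-ord}), the contraction does not affect parities. Hence, after a homeomorphism, $G^\sharp$ is an even map with the same boundary, boundary coloring and parity as $G_0$. It remains to verify the other assumptions of Lemma~\ref{lem-gen}, with $f_0=f$.

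\claim{cl-faces}{There exist faces $f_1,\ldots,f_M$ of $G_\Pi$ of length $L$ such that no connected subgraph with at most $m$ edges has a shadow meeting two of the following objects: the cuffs of $\Pi$ and the closures of $f_0,\ldots,f_M$.}
\begin{proof}
For the cuffs and $f_0$, this holds by (\ref{cl-shadow}). We add the faces one at a time. For each object $o$ chosen so far, consider the connected subgraphs with at most $m$ edges whose shadow meets $o$. Let $K_o$ be one for which the main face of $K_o\cup\bd\Pi$ is inclusion-wise minimal. Add the vertices of the graphs $K_o$ to $X$ and increase $t$ by $m+L_0$, and let $\Pi'$ be the main face of the new view.

No subgraph $K$ considered for $o$ meets $\Pi'$. Otherwise, $K$ would be disjoint from the connected set formed by $o$ and the shadow of $K_o$. This set would then lie in the shadow of $K$, contrary to the choice of $K_o$. So the shadows of all these subgraphs avoid $\Pi'$. By the minimality of $L$, applied to the view with $t$ increased by another $L_0$, some face of length $L$ lies in $\Pi'$ together with its boundary. We add this face.
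\end{proof}

The faces $f_0,\ldots,f_M$ are faces of $G^\sharp$, and their boundaries are disjoint from each other and from its cuffs. By (\ref{cl-shadow}), each of them lies in a plain disk together with its boundary. Since $G$ is clean, it is bounded by a cycle. Remove these faces, and consider a closed walk $Q$ in $G^\sharp$ of length at most $\theta+N+L_0$.

Suppose first that $Q$ avoids the contracted vertices. By (\ref{cl-shadow}) and (\ref{cl-faces}), it is contractible or homotopic to a power of a cuff. If it is homotopic to a cuff, then it contains a cycle going around this cuff within the shadow of $Q$. So the cuff is not wide. If it is a rim, then $Q$ is at least as long by the choice of the rim. If it bounds some $f_i$, then $Q$ is at least as long because $G$ is clean.

Otherwise, the contracted vertices divide $Q$ into walks of $G_\Pi$ between positions. By (\ref{cl-shadow}) and (\ref{cl-faces}), each of them is homotopic, within a shadow avoiding the removed faces, to an interval $I$, and thus has length at least $\mu(I)$. Hence $Q$ is contractible or homotopic to a power of a cuff. If it is homotopic to the cuff, then every active interval $A$ of this cuff lies in one of the intervals $I$, and $\mu(I)\ge\mu(A)$ since $A$ is a hull. By (\ref{cl-far}), different active intervals lie in different intervals $I$. Therefore the length of $Q$ is at least $\sum_A\mu(A)$, which is the length of the cuff.

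We conclude that (G1) and (G2) hold. Lemma~\ref{lem-gen} completes the coloring of $G$ using only two colors on $f$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-even}]
We may assume that $G$ is connected, that it is bipartite if $H$ is, and (after decreasing the genus) that its faces are disks. In each face $v_1\ldots v_n$ with $n>L_0$, add a new vertex and join it to each $v_i$ by a path, of length $D$ for odd $i$ and $D+1$ for even $i$. Every coloring extends to these paths, the new faces have length at most $L_0$, and the number of odd faces does not change. Whenever a face of length two appears, we delete one of its edges. Thus we have an instance.

If it is not clean, then we find the disk $\Delta$ of Lemma~\ref{lem-clean} by examining all subgraphs with fewer than $L_0$ edges, and delete its interior. If $G$ has bounded tree-width, then we solve the problem by dynamic programming.

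Otherwise, we can find in polynomial time a large wall whose perimeter bounds a disk containing it~\cite{rs5,rs13,mt}. By passing to a subwall, we can assume that the disk is plain. Take a much coarser subwall of order $w$, each brick of which contains a large wall. Either it is uniform, or we can pass to a wall in one of its bricks and decrease the maximum face length. After at most $L_0$ steps, we obtain a uniform wall of order $w$.

Let $f$ be a face in its central brick. As $G$ is clean, $f$ is bounded by a cycle. Identify two vertices at distance two on this cycle; they are not adjacent, since the graph in the disk is bipartite. By Lemma~\ref{lem-irr}, the answer does not change. Each of the reductions makes the instance smaller, and so the algorithm runs in polynomial time.
\end{proof}

\section{The main result}\label{sec-main}

If $H$ is bipartite, then only bipartite graphs are colorable, and Theorem~\ref{thm-main} follows from Theorem~\ref{thm-even}. Assume that $H$ is not bipartite.

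\begin{lemma}\label{lem-piece}
Let $\kappa$ and $N$ be fixed, and let $a$ and $\ell$ be as in Theorem~\ref{thm-weight}. Given a graph $G$ of odd girth at least $\ell$ embedded in a surface $\Pi$ with $\kappa(\Pi)\le\kappa$ and $|\Pi|\le N$, we can decide in polynomial time whether a given coloring $\psi$ of $\bd\Pi$ extends to $G$.
\end{lemma}
\begin{proof}
Call a face \emph{odd} if one of its boundary walks is odd. Suppose that some subgraph has a disk face $\Delta\subseteq\Pi$ of length at most $a$ containing an odd face of $G$, and choose $\Delta$ inclusion-wise minimal. Then every coloring of $\bd\Delta$ extends to $G_\Delta$. Otherwise $G_\Delta$ would have a critical subgraph distinct from $\bd\Delta$, of weight zero by Theorem~\ref{thm-weight}, and one of its faces would contradict the choice of $\Delta$. Hence we can delete the interior of $\Delta$, which contains an edge since $|\Delta|$ is even. We repeat this until there is no such disk.

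Let $C$ be the maximum of the bound of Corollary~\ref{cor-crit} for the given $\kappa$ and $N$. For each subgraph $K$ formed by $\bd\Pi$ and at most $C$ other edges, and for each set of faces of $K$, consider the subgraph of $G$ obtained by deleting everything drawn in these faces. There are polynomially many such subgraphs. To those with at most $C+\kappa$ odd facial walks (counting the cuffs), apply Theorem~\ref{thm-even}. We claim that $\psi$ extends to $G$ if and only if it extends to all tested subgraphs.

Indeed, suppose that $\psi$ does not extend, and let $G'$ be a critical subgraph to which it does not extend. By Corollary~\ref{cor-crit}, one of the considered subgraphs is obtained by emptying precisely those faces of $G'$ that are not disks of length at most $a$. The remaining faces of $G'$ contain no odd face of $G$. Hence this subgraph is tested, and it contains $G'$.
\end{proof}

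\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $g=g(\Sigma)$, and let $\ell$ be given by Theorem~\ref{thm-weight} for $\kappa=3g+k+1$. We construct a family of edge-disjoint odd closed trails of length less than $\ell$, starting from the empty one. Let $K$ be their union. As long as $K$ has a face $F$ such that $G_F$ contains an odd cycle of length less than $\ell$ with no edge in $\bd F$, we add the corresponding closed trail of $G$.

The trails cross neither themselves nor each other, and so they can be perturbed to disjoint simple closed curves. By the assumption, the curves are non-contractible. Consequently, each region of $\Sigma$ cut along the curves, as well as each face of $K$, has Euler characteristic at least $\chi(\Sigma)$. It follows that each region has at most $g$ cuffs, and that each face $F$ of $K$ satisfies $\kappa(F)\le 3g$ and $|F|\le 2g\ell$.

Consider a face $F$ of $K$. In $G_F$, replace each edge of $\bd F$ by a path of length $\ell$, to be colored alternately by the colors of its ends. Attach a new cuff of length four at each precolored vertex in the interior of $F$. The resulting graph has odd girth at least $\ell$. By Lemma~\ref{lem-piece}, we can list in polynomial time the colorings of $\bd F$ that extend to $G_F$ and respect the precoloring.

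It remains to decide whether we can color the trails, respecting the precoloring, so that for each region the trails bounding it agree on their common vertices and the coloring extends to the faces of $K$ in this region. Any two trails through a vertex are then forced to agree on it, since they are linked by regions around this vertex. Each trail has boundedly many colorings, and each region is bounded by at most $g$ trails. All but boundedly many regions are annuli, and thus the graph whose vertices are the regions and whose edges are the curves is a subdivision of a graph of bounded size. Hence the question can be answered by dynamic programming.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bdhl} C. Bang, Z. Dvo\v{r}\'ak, E. Heath, B. Lidick\'y, Embedded graph 3-coloring and flows, arXiv:2303.05583.
\bibitem{dkt4} Z. Dvo\v{r}\'ak, D. Kr\'al', R. Thomas, Three-coloring triangle-free graphs on surfaces IV. Bounding face sizes of 4-critical graphs, J. Combin. Theory Ser. B 150 (2021).
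\bibitem{dkt6} Z. Dvo\v{r}\'ak, D. Kr\'al', R. Thomas, Three-coloring triangle-free graphs on surfaces VI. 3-colorability of quadrangulations, J. Combin. Theory Ser. B 164 (2024).
\bibitem{dkt7} Z. Dvo\v{r}\'ak, D. Kr\'al', R. Thomas, Three-coloring triangle-free graphs on surfaces VII. A linear-time algorithm, J. Combin. Theory Ser. B 152 (2022).
\bibitem{dl} Z. Dvo\v{r}\'ak, B. Lidick\'y, 4-critical graphs on surfaces without contractible $(\le\!4)$-cycles, SIAM J. Discrete Math. 28 (2014), arXiv:1305.2670.
\bibitem{emop} L. Esperet, M. Montassier, P. Ochem, A. Pinlou, A complexity dichotomy for the coloring of sparse graphs, J. Graph Theory 73 (2013).
\bibitem{fkm} S. Fiorini, S. Kober, C. McFarland, Odd faces as a parameter for maximum independent set in embedded graphs, arXiv:2611.21256.
\bibitem{grotzsch} H. Gr\"otzsch, Ein Dreifarbensatz f\"ur dreikreisfreie Netze auf der Kugel, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 8 (1959).
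\bibitem{hn} P. Hell, J. Ne\v{s}et\v{r}il, On the complexity of $H$-coloring, J. Combin. Theory Ser. B 48 (1990).
\bibitem{higman} G. Higman, Ordering by divisibility in abstract algebras, Proc. London Math. Soc. (3) 2 (1952).
\bibitem{kz} W. Klostermeyer, C.-Q. Zhang, $(2+\epsilon)$-coloring of planar graphs with large odd-girth, J. Graph Theory 33 (2000).
\bibitem{kra} J. Kratochv\'{\i}l, Precoloring extension with fixed color bound, Acta Math. Univ. Comenian. 62 (1993).
\bibitem{ks} J. Kratochv\'{\i}l, A. Seb\H{o}, Coloring precolored perfect graphs, J. Graph Theory 25 (1997).
\bibitem{mt} B. Mohar, C. Thomassen, Graphs on Surfaces, Johns Hopkins University Press, 2001.
\bibitem{rs5} N. Robertson, P. D. Seymour, Graph minors. V. Excluding a planar graph, J. Combin. Theory Ser. B 41 (1986).
\bibitem{rs7} N. Robertson, P. D. Seymour, Graph minors. VII. Disjoint paths on a surface, J. Combin. Theory Ser. B 45 (1988), 212--254.
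\bibitem{rs13} N. Robertson, P. D. Seymour, Graph minors. XIII. The disjoint paths problem, J. Combin. Theory Ser. B 63 (1995), 65--110.
\bibitem{tw} R. Thomas, B. Walls, Three-coloring Klein bottle graphs of girth five, J. Combin. Theory Ser. B 92 (2004).
\bibitem{thom} C. Thomassen, The chromatic number of a graph of girth 5 on a fixed surface, J. Combin. Theory Ser. B 87 (2003).
\bibitem{youngs} D. A. Youngs, 4-chromatic projective graphs, J. Graph Theory 21 (1996).
\bibitem{zhang} C.-Q. Zhang, Circular flows of nearly Eulerian graphs and vertex-splitting, J. Graph Theory 40 (2002).
\end{thebibliography}

\end{document}
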